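\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\res}{\operatorname{res}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\PB}{\mathcal P_B}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\ $\Box$\medskip}

\begin{document}

\title{The Image of the Center for Quantum Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Letzter showed that the center of a quantized enveloping algebra supplies all invariant differential operators on an irreducible quantum symmetric space, except in types EIII, EIV, EVII, and EIX. We determine the image of the center in these four types. It consists of the restricted Weyl group invariants which take equal values on two explicit cosets in a torus. The cokernel has dimension one for EIII and three for EIV. For EVII and EIX it is free of rank three over a polynomial ring. We then let $q$ be any unit of any commutative ring. For every irreducible symmetric pair we give a product of cyclotomic polynomials whose invertibility is necessary and sufficient for the generic description of the cokernel to hold.
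\end{abstract}

\section*{Introduction}

By a theorem of Harish-Chandra, the invariant differential operators on a symmetric space form the ring of invariants of the restricted Weyl group $W_\Theta$. Helgason [He] proved that on an irreducible space they all come from the center of the enveloping algebra, unless the type is EIII, EIV, EVII, or EIX. We call these four types {\it special}. Letzter obtained quantum versions of both theorems ([L1], [L2], published together as [L3]). Let $\check U$ be the simply connected quantized enveloping algebra of $\g$ over the algebraic closure $\mathcal C$ of ${\bf C}(q)$, and let $B$ be one of her coideal subalgebras for an irreducible symmetric pair $\g,\g^\theta$. Her Harish-Chandra map $\PB$ sends the centralizer $\check U^B$ onto an invariant ring $\mathcal C[\mathcal A]^{W_\Theta.}$. The main theorem of [L1] says that the center $Z(\check U)$ already maps onto this ring exactly when the pair is not special.

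That theorem does not say which operators come from the center in the special types, and it requires $q$ to be an indeterminate. This paper settles both points.

Let $\Sigma$ be the restricted root system and let $\beta_i$ be the restriction of the simple root $\alpha_i$, numbered as in [Bo]. After the usual shift by $\rho$, elements of $\mathcal C[\mathcal A]^{W_\Theta.}$ are the $W_\Theta$ invariant functions on the torus ${\rm Hom}(P(\Sigma),\mathcal C^\times)$. Write $q^{2\nu}$ for the point $\gamma\mapsto q^{2(\nu,\gamma)}$. For a special pair, let $Y$ be the subgroup of the torus on which $\beta_1,\dots,\beta_6$ are trivial, and set
\[
\begin{array}{lll}
\nu=8\beta_1+7\beta_2,&\nu'=10\beta_1+5\beta_2&\text{in type EIII},\\
\nu=4\beta_1+6\beta_6,&\nu'=6\beta_1+4\beta_6&\text{in types EIV, EVII, EIX}.
\end{array}
\]
In the four types, $Y$ is respectively trivial, cyclic of order three, a torus of rank one, and a torus of rank two.

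\medskip\noindent
{\bf Theorem A:} {\it (see Theorem 6.2) Let $\g,\g^\theta$ be special. An element $f$ of $\PB(\check U^B)$ lies in $\PB(Z(\check U))$ if and only if
\[
f(\zeta q^{2\nu})=f(\zeta q^{2\nu'})\quad\text{for all }\zeta\in Y.
\]
The quotient $\PB(\check U^B)/\PB(Z(\check U))$ has dimension $1$ in type EIII and $3$ in type EIV. In types EVII and EIX it is free of rank $3$ over a polynomial subring of $Z(\check U)$ in one and two variables, respectively.}
\medskip

The restriction of $\PB$ to the center is defined over ${\bf Z}[q,q^{-1}]$. It therefore makes sense for any commutative ring $k\neq0$ with a chosen unit $q$. Let $R$ be its target and $I$ its image (Section 1). Set
\[
\br j=q^j+q^{-j},\qquad \br j!=\br1\br2\cdots\br j.
\]
Let $t$ be the rank of $\Sigma$ and let $\pi_\Theta$ be the set of simple roots which restrict to zero. Define $d(q)$ by the following table, which covers Araki's list [A] up to isomorphism.
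\[
\begin{array}{ll|l}
\text{type}&\g&d(q)\\ \hline
\pi_\Theta=\emptyset,\ \text{AIII, AIV}&&1\\
\text{AII}&A_{2t+1}&\br{\lfloor (t+1)/2\rfloor}!\\
\text{BI, BII}&B_{t+l},\ l\ge1&\br1\br3\cdots\br{2l-1}\\
\text{CII}&C_n&\br t!\\
\text{DI, DII}&D_{t+l},\ l\ge2&\br{l-1}!\\
\text{DIII}&D_{2t+1},\ t\ge2&\br{t-1}!\\
\text{DIII}&D_{2t},\ t\ge3&\br{t-2}!\\
\text{EVI}&E_7&\br1\\
\text{FII}&F_4&\br1\br3\br5(\br2+\br6+\br{10})\\ \hline
\text{EIII}&E_6&\br3!\\
\text{EIV, EVII, EIX}&E_n,\ n=6,7,8&\br{n-2}!
\end{array}
\]
Put $V=0$ if the pair is not special. For special pairs, $V$ is the explicit submodule of $R$ given in (3.1).

\medskip\noindent
{\bf Theorem B:} {\it (see Theorem 6.1) For every irreducible symmetric pair and every $k$ and $q$, we have $R=I\oplus V$ if and only if $d(q)$ is a unit of $k$. Moreover, $I=R$ if and only if the pair is not special and $d(q)$ is a unit.}
\medskip

For $k=\mathcal C$, the last sentence is Letzter's criterion. At a root of unity, Theorem B concerns the specialization of the generic center, not the full center. We make no assertion about $\check U^B$ for specialized $q$, and we do not describe $I$ when $d(q)$ is not a unit.

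The relation in Theorem A comes from two points which are conjugate under the large Weyl group but not under $W_\Theta$. The main work is to show that there is no further relation. As in [L1], we compare leading terms and pass to subdiagrams. However, in types EIV, EVII, and EIX, infinitely many dominant weights are missed by the leading terms of products of generators of the center. We reach them through cancellations, which are controlled by a few coefficients computed in subdiagrams of type $D$. The resulting determinants factor into the terms $\br j$.

Some related work should be mentioned. In the classical setting, Helgason [He] showed that every invariant operator is a quotient of two operators coming from the center. The notes of Kurokawa [K] and Ochiai [O] take up the failure of surjectivity further. Our results yield an exact description of the classical image (Corollary 6.3). We have not compared it in detail with [K] and [O], and claim no priority for that corollary. Surjectivity of restriction maps for Weyl group invariants is also the subject of work of Richardson, Broer, and Douglass and R\"ohrle for Lie algebras (see [DR]), and of Carnovale and Esposito [CE] for complex groups. The latter overlaps with the last sentence of Theorem B when $k={\bf C}$ and $q=1$. We know of no earlier determination of the quantum image in the special types, or of the polynomials $d(q)$.

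Section 1 fixes notation and explains the passage to subdiagrams. Section 2 treats the pairs which are not special. The relation satisfied by the center is established in Section 3. Section 4 handles EIII, and Section 5 handles EIV, EVII, and EIX. The theorems are assembled in Section 6.

\section{Background and Notation}

We follow [L1] and take $B$ in the family $\mathcal B$ defined there. Let $\pi=\{\alpha_1,\dots,\alpha_n\}$ be the simple roots of $\g$, with short roots of square length $2$. Let $\omega_i$ be the fundamental weights, $P$ the weight lattice, and $W$ the Weyl group. The symbols $P(\ )$, $Q(\ )$, $Q^+(\ )$ denote weight lattices, root lattices, and nonnegative integer spans of positive roots. The maximally split involution $\theta$ induces an involution $\Theta$ on weights, and $\tilde\mu=(\mu-\Theta\mu)/2$. Let $\rho_\Theta$ be the half sum of the positive roots spanned by $\pi_\Theta$, so that $\rho-\tilde\rho=\rho_\Theta$.

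For $\alpha_i\notin\pi_\Theta$, let $\eta_i$ be the fundamental weight of $\Sigma$ attached to $\beta_i=\tilde\alpha_i$. If $\Sigma$ has type $BC_t$, its weights are those of its subsystem $C_t$. Group rings have bases $z^\mu$. We write $m(\gamma)$ for the sum of the $z^{\gamma'}$ over the orbit $W_\Theta\gamma$, and $e_i$ for the elementary symmetric polynomials.

Let $\tau(\mu)$ be the group-like element of $\check U$ attached to $\mu$, and let $\mathcal A=\{\tau(2\gamma)\mid\gamma\in P(\Sigma)\}$. We use the following results.

\begin{theorem}[Letzter]
{\rm (i)} $\tilde P=P(\Sigma)$ {\rm [L1, Theorem 3.7]}.

{\rm (ii)} The ordinary Harish-Chandra map is an isomorphism from $Z(\check U)$ onto $\mathcal C[\tau(2\mu)\mid\mu\in P]^{W.}$. On $Z(\check U)$, the map $\PB$ is this isomorphism followed by $\tau(2\mu)\mapsto\tau(2\tilde\mu)$, and its values are dotted $W_\Theta$ invariant {\rm [L1, Section 5]}.

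{\rm (iii)} $\PB(\check U^B)=\mathcal C[\mathcal A]^{W_\Theta.}$ {\rm [L2, Theorem A]}.
\end{theorem}

Identify $q^{2(\rho,\mu)}\tau(2\mu)$ with $z^\mu$. The dotted actions become the ordinary ones, and the map in (ii) becomes
\begin{equation}
\res:k[P]^W\longrightarrow R:=k[P(\Sigma)]^{W_\Theta},\qquad z^\mu\mapsto q^{2(\rho_\Theta,\mu)}z^{\tilde\mu},
\end{equation}
with $k=\mathcal C$. The exponents of $q$ are integers, and both invariant rings have bases of orbit sums. Hence (1.1) is defined for all $k$ and $q$, and it commutes with base change. Set
\[
I=\res(k[P]^W),\qquad M_i=\res\Big(\sum_{\mu\in W\omega_i}z^\mu\Big).
\]
By [Bo, VI, \S3.4], $k[P]^W$ is a polynomial ring in these $n$ orbit sums, and also in the fundamental characters. In particular $I=k[M_1,\dots,M_n]$.

Say that $f\in R$ is {\it bounded by} $\lambda$ if its support lies in $\lambda-Q^+(\Sigma)$. The coefficient of $z^\lambda$ is then its {\it leading coefficient}. For example, $M_i$ is bounded by $\tilde\omega_i$. Suppose that for each dominant $\lambda$ we choose $f_\lambda$ bounded by $\lambda$ with invertible leading coefficient. By induction on the dominance order, the $f_\lambda$ form a basis of $R$, and an element bounded by $\lambda$ involves only those $f_\mu$ with $\mu\in\lambda-Q^+(\Sigma)$. We refer to this as {\it triangularity}.

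Let $\pi'$ satisfy $\pi_\Theta\subseteq\pi'\subseteq\pi$ and have $\Theta$ stable span. Let $\Sigma'$ be its restricted root system. Given $f$ bounded by $\lambda$, keep only the terms $z^\gamma$ with $\lambda-\gamma\in Q^+(\Sigma')$, and project each such $\gamma$ orthogonally to the span of $\Sigma'$. Call the result the {\it face} of $f$ along $\pi'$, relative to $\lambda$.

\begin{lemma}
Faces are multiplicative when the bounds are added. The face of $m(\eta_i)$ is the orbit sum for $\Sigma'$ of the projection of $\eta_i$. The face of $M_i$ is $1$ if $\alpha_i\notin\pi'$. Otherwise it is the element $M_i$ formed for the diagram $\pi'$.
\end{lemma}

\pf The element $z^{-\lambda}f$ is a polynomial in the $z^{-\beta_j}$. Up to a monomial factor, taking the face sets the variables outside $\Sigma'$ equal to zero. This proves multiplicativity. If $\omega$ is dominant, any $\pi'$ dominant element of $\omega-Q^+(\pi')$ is dominant. Therefore $W\omega\cap(\omega-Q^+(\pi'))$ is the orbit of $\omega$ under the Weyl group of $\pi'$. The same holds for $\Sigma'\subseteq\Sigma$. The remaining assertions follow, since projection to the span of $\pi'$ commutes with $\Theta$ and preserves the pairing with $\rho_\Theta$.\epf

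Taking $\pi'=\pi_\Theta$ computes the leading coefficient of $M_i$. It equals $1$ if $\alpha_i\notin\pi_\Theta$.

If $R=I\oplus V$ holds over $k$, then it holds after any base change. So, to prove that $d(q)$ must be a unit, it suffices to disprove the decomposition when $k$ is an algebraically closed field and $d(q)=0$. We make this reduction in all proofs of necessity.

\section{Pairs which are not special}

\begin{theorem}
If $\g,\g^\theta$ is not special, then $I=R$ if and only if $d(q)$ is a unit.
\end{theorem}

\pf We go through the table.

\medskip\noindent
{\bf Case 1:} $\pi_\Theta=\emptyset$, AIII, AIV. Here $\tilde\omega_i=\eta_i$ for every $\alpha_i\notin\pi_\Theta$ ([L1, Lemma 3.1]). The corresponding $M_i$ have leading coefficient $1$, so $I=R$ by triangularity.

\medskip\noindent
{\bf Case 2:} BI, BII, DI, DII. In the standard coordinates, $\tilde\epsilon_i=\epsilon_i$ for $i\le t$, $\tilde\epsilon_i=0$ for $i>t$, and $\Sigma$ has type $B_t$. For $i<t$, $M_i$ is bounded by $\eta_i$ with leading coefficient $1$. The numbers $(\rho_\Theta,\epsilon_i)$, $i>t$, are $2l-1,\dots,3,1$ in type $B$ and $l-1,\dots,1,0$ in type $D$. Hence the spin character, or either half spin character, restricts to $d(q)m(\eta_t)$. This proves sufficiency. If $d(q)=0$, every $M_i$ is supported on $\sum{\bf Z}\epsilon_j$, so $m(\eta_t)\notin I$.

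For later use, note that in type $D$, with $X_j=z^{\epsilon_j}+z^{-\epsilon_j}$,
\begin{equation}
M_i=e_i(X_1,\dots,X_t,2,\br2,\dots,\br{2l-2})\qquad(i\le n-2).
\end{equation}

\medskip\noindent
{\bf Case 3:} AII, CII, DIII. Put $\xi_i=\tilde\epsilon_{2i-1}=\tilde\epsilon_{2i}$, where $i\le t+1$ in type AII and $i\le t$ otherwise. Then $z^{\epsilon_{2i-1}}$ and $z^{\epsilon_{2i}}$ restrict to $qz^{\xi_i}$ and $q^{-1}z^{\xi_i}$. Any remaining $z^{\epsilon_j}$ restrict to scalars. Set $X_i=z^{\xi_i}+z^{-\xi_i}$ and
\[
E(u)=\sum_{j=0}^NE_ju^j=
\begin{cases}
\prod_{i=1}^{t+1}(1+z^{\xi_i}u),\quad N=t+1,&\text{AII},\\
\prod_{i=1}^{t}(1+X_iu+u^2),\quad N=2t,&\text{CII, DIII}.
\end{cases}
\]
We have $E_0=E_N=1$, and $R$ is the polynomial ring $k[E_1,\dots,E_t]$.

The characteristic polynomial of the vector representation restricts to $E(qu)E(q^{-1}u)$ times an element of $1+uk[u]$. Thus $I$ is generated by the coefficients of $E(qu)E(q^{-1}u)$ and, in type DIII, the restricted half spin characters. To describe the latter, write
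\[
\Pi(T)=\prod_i(T+X_i)=\Pi_0(T^2)+T\,\Pi_1(T^2).
\]
For $n=2t+1$ both restrict to $\Pi(\br1)$. For $n=2t$ they restrict to $\Pi_0(\br1^2)$ and $\br1\Pi_1(\br1^2)$.

The coefficient of $u^j$ in $E(qu)E(q^{-1}u)$ is $\br jE_j$ plus a polynomial in $E_1,\dots,E_{j-1}$. So $E_1,\dots,E_j\in I$ whenever $\br j!$ is a unit. Reading coefficients from the other end gives $E_{N-1},\dots,E_{N-j}\in I$ too. This proves sufficiency for AII and CII. In type DIII we have $k[E_1,\dots,E_j]=k[e_1(X),\dots,e_j(X)]$. The half spin characters then supply the missing generator $e_t(X)$, and also $e_{t-1}(X)$ when $n=2t$.

Conversely, suppose that a factor $\br j$ of $d(q)$ vanishes. Choose a palindromic $G\in k[u]$ of degree $N-2j$ with $G(0)=1$. In type DIII choose it divisible by $1-\br1u+u^2$ if $n$ is odd, and by $(1+u^2)^2-\br1^2u^2$ if $n$ is even. The range of $j$ allows this. There is a homomorphism $R\to k[\varepsilon]/(\varepsilon^2)$ with
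\[
E(u)\mapsto(1+\varepsilon u^j+u^{2j})G(u).
\]
The coefficient of $\varepsilon$ in the image of $E(qu)E(q^{-1}u)$ is
\[
\br j(u^j+u^{3j})G(qu)G(q^{-1}u)=0.
\]
In type DIII, $E(u)=u^t\Pi(u+u^{-1})$. Hence the image of $\Pi$ is divisible by $T-\br1$ for $n$ odd and by $T^2-\br1^2$ for $n$ even, and the half spin characters map to zero. Thus $I$ maps into $k$, while $E_j$ does not.

\medskip\noindent
{\bf Case 4:} EVI. Here $\pi_\Theta=\{\alpha_2,\alpha_5,\alpha_7\}$. The elements $M_1,M_3,M_2,M_7$ are bounded by $\eta_1,\eta_3,\eta_4,\eta_6$, with leading coefficients $1,1,\br1,\br1$. This proves sufficiency. If $\mu\in P$ and $\tilde\mu=\eta_6$, then
\[
1=(\mu,2\beta_6)=(\mu,\alpha_5+2\alpha_6+\alpha_7).
\]
So $(\mu,\alpha_5)$ or $(\mu,\alpha_7)$ is odd. The orbit of $\mu$ under the Weyl group of $\pi_\Theta$ therefore contributes a multiple of $\br1z^{\eta_6}$ under (1.1). If $\br1=0$, no element of $I$ involves $z^{\eta_6}$.

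\medskip\noindent
{\bf Case 5:} FII. Here $R=k[x]$ with $x=z^{\epsilon_1/2}+z^{-\epsilon_1/2}$. The elements $Y_i=z^{\epsilon_i}+z^{-\epsilon_i}$, $1\le i\le4$, restrict to $x^2-2,\br{10},\br6,\br2$. The invariants of $W(D_4)$ form a polynomial ring in $e_2(Y)$, $e_1(Y)$, and the half spin characters $\chi_\pm$. The quotient $W/W(D_4)=S_3$ fixes the first generator and permutes the other three. Also $\chi_+\chi_-=e_3(Y)+4e_1(Y)$.

Put $c=\br1\br3\br5$ and $\gamma_i=e_i(\br2,\br6,\br{10})$, so that $d(q)=c\gamma_1$. Set
\[
v=x^2-2+\gamma_1,\qquad p=\gamma_2(x^2-2)+\gamma_3+4v.
\]
Then $\chi_++\chi_-$ restricts to $cx$, and $I$ is generated by
\[
\gamma_1x^2,\qquad v+cx,\qquad cxv+p,\qquad vp.
\]
If $c\gamma_1$ is a unit, the first two give $x\in I$. If $c=0$, then $I\subseteq k[x^2]$.

Suppose finally that $\gamma_1=\br6(\br4+1)$ vanishes. If $\br6=0$ then $\gamma_3=0$. If $\br4=-1$ then $\gamma_2=(\br{12}+2)\br4+\br{12}+\br8=-3$. In both cases $\gamma_3(\gamma_2+3)=0$. Moreover $c^2=\gamma_3+2\gamma_2+8$ and $p=(\gamma_2+4)v+\gamma_3$. Set $a=\gamma_2+4-c^2$ and pass to the two dimensional algebra $R/(v+cx-a)$. There $(a-v)^2=c^2(v+2)$. Modulo scalars we obtain
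\[
v^2\equiv-\gamma_3v,\qquad cxv+p\equiv(a+\gamma_3+\gamma_2+4)v=0,\qquad vp\equiv-\gamma_3(\gamma_2+3)v=0.
\]
So $I$ maps into the scalars, and $I\ne R$.\epf

Type FII needs a separate argument even for generic $q$. The $\tilde\omega_i$ are $2\eta_4,4\eta_4,3\eta_4,2\eta_4$, so this type should be added to the exceptions in [L1, Theorem 3.6]. Case 5 shows that the image of the center is nevertheless as stated in the main theorem of [L1].

\section{A relation satisfied by the center}

From now on the pair is special. In type EIII, $\pi_\Theta=\{\alpha_3,\alpha_4,\alpha_5\}$ and $\Sigma$ has type $BC_2$. We write
\[
\beta_2=\xi_1-\xi_2,\quad \beta_1=\beta_6=\xi_2,\quad \eta_2=\xi_1,\quad\eta_1=\xi_1+\xi_2,\quad(\xi_i,\xi_j)=\delta_{ij}/2.
\]
Thus $\nu=7\xi_1+\xi_2$ and $\nu'=5\xi_1+5\xi_2$. Set $x=m(\eta_2)$.

In the other three types, $\g$ has type $E_n$ and $\pi_\Theta=\{\alpha_2,\dots,\alpha_5\}$ has type $D_4$. Restriction is the orthogonal projection onto $\pi_\Theta^\perp$, and
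\[
\beta_1=\alpha_1+\alpha_3+\alpha_4+\tfrac12(\alpha_2+\alpha_5),\qquad
\beta_6=\alpha_6+\alpha_5+\alpha_4+\tfrac12(\alpha_2+\alpha_3).
\]
These have square length $1$, and $(\beta_1,\beta_6)=-1/2$. For $i>6$ we have $\beta_i=\alpha_i$ and $\tilde\omega_i=\eta_i$. Set $x=m(\eta_1)$, $y=m(\eta_6)$, and $S=k[M_i\mid 6<i\le n]$. By triangularity, $x$, $y$, and the $M_i$ with $i>6$ are polynomial generators of $R$. Define
\begin{equation}
V=kx\ \text{ in type EIII},\qquad V=Sx\oplus Sy\oplus Sx^3\ \text{ otherwise}.
\end{equation}

In all four types let $\Xi=P(\Sigma)/\sum_{i\le6}{\bf Z}\beta_i$. Write $[\gamma]$ for the image of $z^\gamma$ in $k[\Xi]$. Define algebra maps $\phi,\phi':k[P(\Sigma)]\to k[\Xi]$ by
\[
\phi(z^\gamma)=q^{2(\nu,\gamma)}[\gamma],\qquad\phi'(z^\gamma)=q^{2(\nu',\gamma)}[\gamma].
\]
The exponents are integers because $2\beta_i\in Q(\pi)$. Let $\delta$ be the restriction of $\phi-\phi'$ to $R$.

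\begin{lemma}
$\delta(I)=0$. Consequently $\delta(gf)=\phi(g)\delta(f)$ for $g\in I$ and $f\in R$.
\end{lemma}

\pf We have $\phi(\res z^\mu)=q^{2(\rho_\Theta+\nu,\mu)}[\tilde\mu]$, and likewise for $\phi'$. The class $[\tilde\mu]$ is unchanged when $\mu$ is moved by the simple reflections $s_1,\dots,s_6$. So it suffices to show that $\rho_\Theta+\nu$ and $\rho_\Theta+\nu'$ are conjugate under the group they generate. Both vectors lie in the span of $\alpha_1,\dots,\alpha_6$, and we record them by their inner products with these roots. In type EIII they are $(-1,1,1,1,1,-1)$ and $(1,-2,1,1,1,1)$, and
\[
s_1s_6(\rho_\Theta+\nu)=(1,1,0,1,0,1)=s_4s_2(\rho_\Theta+\nu').
\]
In the other types they are $(-2,1,1,1,1,1)$ and $(1,1,1,1,1,-2)$, and
\[
s_3s_1(\rho_\Theta+\nu)=(1,1,1,0,1,1)=s_5s_6(\rho_\Theta+\nu').\quad\Box
\]

\begin{lemma}
If $k$ is a domain and $\br3(q^{18}-1)\ne0$, then $\delta$ is injective on $V$.
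\end{lemma}

\pf The hypothesis implies $q^4\neq1$ and $q^{12}\ne1$. In type EIII,
\[
\delta(x)=\br7+\br1-2\br5=q^{-7}(q^2-1)^2(q^4-1)(q^6-1)\ne0.
\]

In the other types put $\sigma=q^4+q^2+q^{-6}$ and $\bar\sigma=q^{-4}+q^{-2}+q^6$. Then
\[
\bar\sigma^3-\sigma^3=q^{-18}(q^6-1)(q^{12}-1)(q^{18}-1)\ne0.
\]
Grade $k[\Xi]$ by giving $[\gamma]$ the sum of the coefficients of the $\beta_i$, $i>6$, in $\gamma$. The terms of $x$ of top degree have weights $\eta_1$, $\eta_1-\beta_1$, $\eta_1-\beta_1-\beta_6$. Those of $y$ are obtained by exchanging the indices $1$ and $6$. Hence the top components of $\delta(x),\delta(y),\delta(x^3)$ are
\[
(\sigma-\bar\sigma)[\eta_1],\qquad(\bar\sigma-\sigma)[\eta_6],\qquad(\sigma^3-\bar\sigma^3)[3\eta_1].
\]
For $i>6$, the top component of $\phi(M_i)$ is $[\eta_i]$, by Lemma 1.2. These $\eta_i$ are linearly independent in $\Xi$. The quotient of $\Xi$ by their span is ${\bf Z}/3$, in which $\eta_1,\eta_6,3\eta_1$ are distinct. By Lemma 3.1, the images under $\delta$ of the monomial basis of $V$ have as top components nonzero multiples of distinct elements of $\Xi$. They are therefore linearly independent.\epf

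\begin{corollary}
For a special pair, $I\ne R$ for every $k$ and $q$.
\end{corollary}

\pf We may assume that $k$ is a field. First work over $k[v,v^{-1}]$, with the indeterminate $v$ in place of $q$. By Lemmas 3.1 and 3.2, some coefficient of $\delta$ is a nonzero linear form on the cokernel of $\res$. Its image is a nonzero principal ideal. So the cokernel has a free quotient of rank one, and it stays nonzero under $v\mapsto q$.\epf

\section{Type EIII}

\begin{theorem}
In type EIII, $R=I\oplus kx$ if and only if $\br3!$ is a unit.
\end{theorem}

\pf The diagram automorphism of $E_6$ does not change (1.1), so $M_6=M_1$ and $M_5=M_3$. The elements $M_1,M_2,M_3,M_4$ are bounded by
\[
\xi_1+\xi_2,\qquad2\xi_1,\qquad2\xi_1+\xi_2,\qquad3\xi_1+\xi_2.
\]
The first three have leading coefficients $1$, $1$, and $b=\br1\br2$. By triangularity the elements $M_1^iM_2^jx^l$ with $l\in\{0,1\}$ form a basis of $R$. Thus $R=R_0\oplus R_0x$, where $R_0=k[M_1,M_2]$. The basis elements with $l=1$ which can occur in $M_4$ are $x,M_1x,M_2x$, and only the first two can occur in $M_3$. So, modulo $R_0$,
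\[
M_3\equiv(bM_1+a_1)x,\qquad M_4\equiv(b'M_2+a_2M_1+a_3)x
\]
for some scalars $b',a_1,a_2,a_3$. Let $L$ be the ideal of $R_0$ generated by the two expressions in parentheses. Since $R_0\oplus Lx$ is a subring, it equals $I$.

To find $b'$, take faces along the subdiagram $\pi\setminus\{\alpha_2\}$ of type $A_5$. Only $M_1M_2$ and $M_2x$ contribute to the face of $M_4$. The faces of $x$ and $M_2$ are $1$. The faces of $M_1$ and $M_4$ are $e_1$ and $e_3$ of the six elements $z^{\pm\xi_2},q^{\pm1},q^{\pm3}$. With $X=z^{\xi_2}+z^{-\xi_2}$, these are
\[
X+b\qquad\text{and}\qquad(2+\br2+\br4)X+2b.
\]
Setting $X=-b$ gives $b'=-b(\br2+\br4)=-\br1\cdot\br3!$.

If $\br3!$ is a unit, so are $b$ and $b'$. Then $R_0=k\oplus L$, and $R=I\oplus kx$. If $k$ is a field and $\br3!=0$, then $L$ is generated by polynomials in $M_1$ alone. In that case $R/I\cong R_0/L$ cannot have dimension one.\epf

\section{Types EIV, EVII, and EIX}

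In this section a {\it monomial} is a monomial in $x$, $y$, and the $M_i$ with $i>6$. Coefficients refer to this basis of $R$. Put $c=\br3!$. The formulas for $\beta_1,\beta_6$ and Lemma 1.2 give the following leading terms.
\begin{equation}
\begin{array}{cccccc}
M_1&M_2&M_3&M_4&M_5&M_6\\ \hline
x^2&c\,xy&c\,x^2y&c'x^2y^2&c\,xy^2&y^2
\end{array}
\end{equation}
An entry $ax^iy^j$ means that the element is bounded by $i\eta_1+j\eta_6$ with leading coefficient $a$. The value of $c'$ will not matter.

We also need a few lower coefficients. Let $\kappa_i=e_i(\br2,\br4,\br6)$ and
\[
G(u)=\sum_ig_iu^i=(1-4u^2)(1+\kappa_1u+\kappa_2u^2+\kappa_3u^3).
\]
Thus $g_1,\dots,g_5$ equal $\kappa_1$, $\kappa_2-4$, $\kappa_3-4\kappa_1$, $-4\kappa_2$, $-4\kappa_3$. Set $K=g_1g_2-g_3$. Then
\begin{equation}
K=\kappa_1\kappa_2-\kappa_3=(\br2+\br4)(\br2+\br6)(\br4+\br6)=\br1\cdot\br5!.
\end{equation}

\begin{lemma}
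{\rm (i)} The coefficient of $y$ in $M_1$ is $g_1$, and that of $y^3$ in $M_4$ is $g_3$.

{\rm (ii)} If $n=7$, the coefficient of $x^3$ in $M_5$ is $-K$.

{\rm (iii)} If $n=8$, let $b_3$ be the coefficient of $x^3$ in $M_6$ and $b_5$ that of $x^5$ in $M_4$. Then $g_1b_5-g_3b_3=\br2\br4\br6K$.

{\rm (iv)} If $\br4!$ is a unit, then $g_1$ and $g_3$ generate the unit ideal of $k$.
\end{lemma}

\pf Assertions (i)--(iii) are identities in ${\bf Z}[q,q^{-1}]$, so we may prove them over $\mathcal C$.

For (i), take faces along $\{\alpha_1,\dots,\alpha_5\}$, which has type $D_5$. Since $\beta_1=2\eta_1-\eta_6$, only $x^2$ and $y$ contribute to the face of $M_1$, and only $x^2y^2$ and $y^3$ to that of $M_4$. In the notation of (2.1), $x^2$ has face $X_1+2$ and $y$ has face $1$. The faces of $M_1$ and $M_4$ are $e_1$ and $e_3$ of $X_1,2,\br2,\br4,\br6$. Setting $X_1=-2$ gives (i).

Now take faces along $\{\alpha_2,\dots,\alpha_n\}$, of type $D_{n-1}$. Its restricted root system has type $B_r$, with $r=n-5$. The face of $x$ is $1$, and the face of $y$ has square $\prod_{j\le r}(X_j+2)$. For $i\le n-3$, the face of $M_{n+1-i}$ is $e_i(X_1,\dots,X_r,2,\br2,\br4,\br6)$. Set $X_1=-2$. Then the face of $y$ vanishes, and that of $M_{n+1-i}$ becomes the coefficient of $u^i$ in $G(u)H(u)$, where $H(u)=\prod_{j=2}^r(1+X_ju)$. Choose $X_2,\dots,X_r$ so that
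\[
H=1-g_1u\quad(n=7),\qquad H=1-g_1u+(g_1^2-g_2)u^2\quad(n=8).
\]
Now the faces of the $M_i$ with $i>6$ vanish too, and only powers of $x$ survive.

The coefficients of $\beta_1$ in $\eta_1,\eta_6$ are $1,1$ for $n=7$ and $2,3$ for $n=8$. So for $n=7$ the power of $x$ contributing to the face of $M_5$ is $x^3$. Its coefficient is $g_3-g_1g_2$, which proves (ii). For $n=8$ the powers contributing to the faces of $M_6$ and $M_4$ are $x^3$ and $x^5$. Hence
\[
b_3=g_3-2g_1g_2+g_1^3,\qquad b_5=g_5-g_1g_4+(g_1^2-g_2)g_3.
\]
Since $g_5-g_1g_4=4K$, we get
\[
g_1b_5-g_3b_3=g_1(g_5-g_1g_4)+g_3(g_1g_2-g_3)=(4g_1+g_3)K=\kappa_3K.
\]

For (iv), suppose $g_1=g_3=0$ in a residue field of $k$. Then $\br2\br4\br6=0$ there, so $\br6=0$. It follows that $g_1=\br2+\br4=\br1\br3\ne0$, a contradiction.\epf

\begin{lemma}
If $\br{n-2}!$ is a unit, then $R=I+V$.
\end{lemma}

\pf Put $J=I+V$. This is an $S$ submodule of $R$. Define the degree of a monomial to be the height of its weight with respect to the simple roots of $\Sigma$, doubled when $n=7$. The degrees of the generators are as follows.
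\[
\begin{array}{c|cccc}
&x&y&M_7&M_8\\ \hline
n=6&1&1&&\\
n=7&5&8&9&\\
n=8&8&15&21&11
\end{array}
\]
Each $M_i$ in (5.1) is its leading term plus monomials of smaller degree. When $n=7$, all monomials in a given $M_i$ have degrees of the same parity.

Call the odd powers of $x$ and the odd powers of $y$ {\it gaps}. Every $x^iy^j$ which is not a gap is a product of the elements $x^2,y^2,xy,x^2y,xy^2$. Since $c$ is a unit, it is the leading term of an element of $I$. Induction on degree gives the following rule.

\medskip\noindent
$(*)$ If $J$ contains all gaps of degree less than $h$, then it contains all monomials of degree at most $h$, except possibly gaps of degree $h$.
\medskip

The gaps $x,y,x^3$ lie in $J$. We show next that $y^3$ and $x^5$ do.

\medskip\noindent
{\bf Case $n=6$.} Listing the lower dominant weights for $A_2$, and using the diagram automorphism, we have
\[
M_1=x^2+g_1y,\quad M_6=y^2+g_1x,\quad M_2\in cxy+k,\quad M_4\in g_3(x^3+y^3)+k[xy].
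\]
Thus $xy\in I$, and $M_1M_6\in g_1(x^3+y^3)+k[xy]$. Lemma 5.1(iv) gives $x^3+y^3\in I$, so $y^3\in J$. Finally $I$ contains
\[
M_1(x^3+y^3)=x^5+x^2y^3+g_1(x^3y+y^4).
\]
By $(*)$ with $h=5$, this gives $x^5\in J$.

\medskip\noindent
{\bf Case $n=7$.} By $(*)$, $J$ contains $Sx^iy^j$ whenever $5i+8j<24$. The remaining monomials of even degree at most $26$ are $y^3$ and $x^2y^2$. No power of $y$ above the first occurs in $M_1$ or $M_2$. So, modulo $J$,
\[
M_2^2\equiv c^2x^2y^2,\qquad M_1M_6\equiv x^2y^2+g_1y^3,\qquad M_4\equiv c'x^2y^2+g_3y^3.
\]
The left sides lie in $J$, and Lemma 5.1(iv) gives $y^3\in J$.

The remaining monomials of odd degree at most $31$ are $x^5$, $xy^3$, and $x^3y^2$. By degree and parity, the largest pure powers of $x$ which can occur in $M_1,M_2,M_3,M_5,M_6$ are $x^2,x,x^2,x^3,x^2$. Hence $x^5$ occurs in neither $M_2M_6$ nor $M_2M_3$. These products have leading terms $cxy^3$ and $c^2x^3y^2$. They show in turn that $xy^3\in J$ and $x^3y^2\in J$. Now $M_1M_5\equiv-Kx^5$ by Lemma 5.1(ii). Since $K$ is a unit by (5.2), we get $x^5\in J$.

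\medskip\noindent
{\bf Case $n=8$.} By $(*)$, $J$ contains $Sx^iy^j$ whenever $8i+15j<40$. The remaining monomials of degree at most $46$ are $x^5$, $y^3$, and $x^2y^2$. The largest pure powers which can occur in $M_1$ or $M_2$ are $x^2$ and $y$. In $M_6$ they are $x^3$ and $y^2$. Therefore, modulo $J$,
\begin{align*}
M_2^2&\equiv c^2x^2y^2,\\
M_1M_6&\equiv x^2y^2+g_1y^3+b_3x^5,\\
M_4&\equiv c'x^2y^2+g_3y^3+b_5x^5.
\end{align*}
By Lemma 5.1(iii), the determinant of this system is $c^2\br2\br4\br6K$, a unit. So $y^3,x^5\in J$.

\medskip
In each case we may now apply $(*)$ with $h=\min(\deg x^7,\deg y^5)$, which equals $5$, $35$, or $56$. The products of $M_1,M_6$ with $x,y,x^3$ have leading terms
\[
x^3,\quad x^2y,\quad x^5,\quad xy^2,\quad y^3,\quad x^3y^2.
\]
The largest of their degrees is $5$, $31$, or $54$, respectively. So all six products lie in $J$, and $J$ is stable under multiplication by $M_1$ and $M_6$. In particular $J$ contains $M_1^ix$ and $M_6^iy$ for all $i$. Their leading terms are all the gaps, and induction on degree gives $J=R$.\epf

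The next lemma shows that the hypothesis on $q$ cannot be weakened.

\begin{lemma}
If $k$ is an algebraically closed field and $\br{n-2}!=0$, then $R\ne I+V$.
\end{lemma}

\pf Let $j\ge1$ be minimal with $\br j=0$. Put $r=\max(4,j+1)$ and $\pi'=\{\alpha_2,\dots,\alpha_{r+1}\}$. This is a subdiagram of type $D_r$. Let $\rho'$ be the half sum of its positive roots.

Suppose $\sum_{i=2}^5a_i\alpha_i\in P$. Pairing with $\alpha_1,\alpha_6,\alpha_3,\alpha_4$ in turn shows that all $a_i$ are integers. Hence $P(\Sigma)=P/Q(\pi_\Theta)$. We may therefore define an algebra map
\[
\psi:k[P(\Sigma)]\to k[P/Q(\pi')],\qquad\psi(\res z^\mu)=q^{2(\rho',\mu)}z^{\mu+Q(\pi')}.
\]
It is the identity when $r=4$. Projection to the span of $\pi'$ grades the target by the group $P(\pi')/Q(\pi')$.

We claim that $\psi(I)$ lies in degree zero. The Weyl group invariants for $D_r$ are generated by the two half spin characters and the $e_i$, $i\le r-2$, of the elements $z^{\epsilon_l}+z^{-\epsilon_l}$. The $e_i$ with $i$ even have degree zero. It suffices to show that the other generators vanish at $q^{2\rho'}$. The half spin characters take the value $\br{r-1}!=0$. If $r=4$, then $e_1$ takes the value $c=0$. If $r>4$, the $e_i$ are evaluated at $\br0,\br2,\dots,\br{2j}$. Here $\br{2j-2l}=-\br{2l}$, and the middle term $\br j$, present when $j$ is even, is zero. So $e_i$ vanishes for odd $i$. This proves the claim.

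The weight $\eta_1=\tilde\omega_3-\tilde\omega_2$ has nonzero degree. It is the only weight of $x$ whose coefficient of $\beta_1$ is maximal. So the component of $\psi(x)$ in this degree has a single top term for the grading by the coefficient of $\alpha_1$, and it is not a zero divisor. It follows that
\begin{equation}
g\in I\ \text{ and }\ gx\in I\quad\Longrightarrow\quad\psi(g)=0.
\end{equation}

Assume that $R=I+V$. Suppose first that $j\le3$. Since $R/I$ is a finitely generated $S$ module, it is annihilated by a monic polynomial $g$ in $M_1$ with coefficients in $S$. This $g$ is monic in $x$, hence nonzero. As $\psi$ is the identity, this contradicts (5.3).

Now suppose that $4\le j\le6$. If $q^{18}=1$, then $q^{2j}=-1$ forces characteristic two and $q^j=q^9=1$. Then $\br3=0$, contrary to the choice of $j$. So Lemma 3.2 applies, and $I=\ker\delta$. By Lemma 3.1 and (5.3), every $g\in I$ with $\phi(g)=0$ satisfies $\psi(g)=0$.

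View $Y$ as a subgroup of ${\rm Hom}(P,k^\times)$, and let $Y'$ be the identity component of the subgroup on which $\pi'$ is trivial. If $F\in k[P]^W$ vanishes on $q^{2(\rho_\Theta+\nu)}Y$, then $\phi$ kills a power of $\res F$. Hence $F$ vanishes on $q^{2\rho'}Y'$. Invariants of a finite group separate a closed stable set from any point outside it. So the irreducible set $q^{2\rho'}Y'$ lies in $w(q^{2(\rho_\Theta+\nu)}Y)$ for some $w\in W$. Thus $w\alpha_1,\dots,w\alpha_6$ are trivial on $Y'$ and lie in the span of $\pi'$. This embeds the root system $E_6$ in $D_r$, which is impossible.\epf

\section{The image of the center}

\begin{theorem}
Let $\g,\g^\theta$ be any irreducible symmetric pair and let $q$ be a unit of a commutative ring $k\ne0$.

{\rm (i)} $R=I\oplus V$ if and only if $d(q)$ is a unit.

{\rm (ii)} $I=R$ if and only if the pair is not special and $d(q)$ is a unit.

{\rm (iii)} If the pair is special, $k$ is a domain, $d(q)$ is a unit, and $q^{18}\ne1$, then $I=\ker\delta$.
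\end{theorem}

\pf By Theorems 2.1 and 4.1, it remains to prove (i) for EIV, EVII, and EIX. Necessity is Lemma 5.3. For sufficiency, first take $k={\bf Z}[q^{\pm1},d(q)^{-1}]$ with $q$ an indeterminate. Then $R=I+V$ by Lemma 5.2, and the sum is direct by Lemmas 3.1 and 3.2. The general case follows by base change. Part (ii) is Theorem 2.1 together with Corollary 3.3. Part (iii) follows from (i) and Lemmas 3.1 and 3.2.\epf

In particular, (iii) holds over any field in which $q$ is not a root of unity.

\begin{theorem}
Let $\g,\g^\theta$ be special, $B\in\mathcal B$, and $k=\mathcal C$. Then
\[
\PB(Z(\check U))=\{f\in\mathcal C[\mathcal A]^{W_\Theta.}\mid f(\zeta q^{2\nu})=f(\zeta q^{2\nu'})\text{ for all }\zeta\in Y\}
\]
and $\PB(\check U^B)=\PB(Z(\check U))\oplus V$.
\end{theorem}

\pf By Theorem 1.1, $\PB(Z(\check U))=I$ and $\PB(\check U^B)=R$. The ring $\mathcal C[\Xi]$ is the ring of functions on $Y$, and $\delta(f)$ is the function $\zeta\mapsto f(\zeta q^{2\nu})-f(\zeta q^{2\nu'})$. Now apply Theorem 6.1.\epf

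We finish with the classical limit. Let $\mathfrak h^*$ and $\mathfrak a^*$ be the complex spans of $\pi$ and $\Sigma$. Under the Harish-Chandra isomorphisms, the map from the center of $U(\g)$ to the invariant differential operators sends a $W$ invariant polynomial $F$ on $\mathfrak h^*$ to the polynomial $\lambda\mapsto F(\lambda+\rho_\Theta)$ on $\mathfrak a^*$ (see [He]). Let $\mathfrak z$ be the span of the $\omega_i$ with $i>6$.

\begin{corollary}
For a special pair, a $W_\Theta$ invariant polynomial $f$ on $\mathfrak a^*$ comes from the center of $U(\g)$ if and only if $f(\mu+\nu)=f(\mu+\nu')$ for all $\mu\in\mathfrak z$.
\end{corollary}

\pf The condition is necessary because the reflections in the proof of Lemma 3.1 fix $\mathfrak z$ pointwise.

For the converse take $k={\bf C}[[\hbar]]$ and $q=e^{\hbar/2}$. Since $d(1)\ne0$, Theorem 6.1(iii) gives an exact sequence
\[
k[P]^W\xrightarrow{\ \res\ }R\xrightarrow{\ \delta\ }k[\Xi]
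\]
of modules over the noetherian ring $k[P]^W$. They are finitely generated, being subquotients of $k[P]$. Complete at the maximal ideal given by $\hbar=0$ and the identity of the torus. This preserves exactness and commutes with taking invariants. The identity is the only point in its $W$ orbit. So, writing $z^\mu=\exp(\mu,\cdot)$, the three terms become formal power series on ${\bf C}\times\mathfrak h^*$, ${\bf C}\times\mathfrak a^*$, and ${\bf C}\times\mathfrak z$. The first are those invariant under $W$ and the second those invariant under $W_\Theta$. The maps become
\[
F\mapsto F(\hbar,\lambda+\hbar\rho_\Theta),\qquad
\hat f\mapsto \hat f(\hbar,\mu+\hbar\nu)-\hat f(\hbar,\mu+\hbar\nu').
\]
Both preserve total degree. If $f$ has degree $N$ and satisfies the condition, then $\hbar^Nf(\lambda/\hbar)$ is killed by the second map. It is therefore the image of a homogeneous polynomial $F$ of degree $N$. Setting $\hbar=1$ gives $f(\lambda)=F(1,\lambda+\rho_\Theta)$.\epf

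In type EIV the classical image thus has codimension one, while the quantum image has codimension three. The two additional conditions come from the nontrivial elements of $Y$, which are invisible near the identity of the torus.

\section{Appendix: Commonly used notation}

\begin{tabbing}
$\phi,\phi',\delta,\Xi$\qquad\quad\=\kill
$\br j$, $\br j!$\>$q^j+q^{-j}$ and $\br1\cdots\br j$\\
$d(q),\nu,\nu',Y$\>see the Introduction\\
$\beta_i,\eta_i$\>restricted simple roots and fundamental weights\\
$\res,R,I$\>the map (1.1), its target, and its image\\
$M_i$\>the restriction of the orbit sum of $\omega_i$\\
$x,y,S,V$\>see (3.1) and the preceding discussion\\
$\phi,\phi',\delta,\Xi$\>see the discussion before Lemma 3.1\\
$g_i,K$\>see the discussion before Lemma 5.1
\end{tabbing}

\end{document}
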